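\documentclass[a4paper]{article}

\usepackage{a4wide}
\usepackage[utf8]{inputenc}
\usepackage{amsfonts, amsmath, amsthm}
\usepackage{enumitem}
\usepackage{hyperref}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\va}{\bar{\mathsf{a}}}
\newcommand{\vc}{\bar{\mathsf{c}}}
\newcommand{\vu}{\bar{\mathrm{u}}}
\newcommand{\vv}{\bar{\mathrm{v}}}
\newcommand{\vx}{\bar{\mathrm{x}}}
\newcommand{\vy}{\bar{\mathrm{y}}}
\newcommand{\vz}{\bar{\mathrm{z}}}
\newcommand{\len}{\mathrm{len}}
\newcommand{\true}{\mathtt{true}}
\newcommand{\false}{\mathtt{false}}
\newcommand{\twoup}[2]{{2^{\uparrow #1}(#2)}}
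\newcommand{\FL}[1]{\mathrm{FL}^{(#1)}}

\begin{document}

\title{Separated First-Order Fragments \\ --- \\
Short Proofs of the Translations and the Succinctness Gaps}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Voigt studied nine extensions of decidable first-order fragments that are defined
through separateness of variables. His main result states that each extension
translates back into its base fragment, and that several of them are far more
succinct than their base. We give a short proof. All translations are read off
from one expansion identity. All lower bounds come from one forest, by counting
the trees whose deletion can falsify a short sentence. The count shows that all
nine succinctness gaps are non-elementary. One of the nine translations is false
as originally stated: we give a three-variable sentence of the separated
G\"odel--Kalm\'ar--Sch\"utte fragment that has no
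$\exists^*\forall\forall\exists^*$ equivalent. With auxiliary unary predicates the
translation goes through, so decidability and the finite model property are
unaffected.
\end{abstract}


\section{Introduction}

The decidable fragments known from the classical decision problem restrict the
quantifier prefix, the number or order of variables, or the way in which
quantifiers and negations are guarded. Such restrictions can be relaxed for
variables that never meet in an atom.

\begin{definition}[Separateness]
Disjoint sets $X,Y$ of variables are \emph{separated} in a formula if none of its
atoms contains both a variable from $X$ and a variable from $Y$.
\end{definition}

Sturm, Voigt, and Weidenbach~\cite{SVW} used this notion to define the
\emph{separated fragment} (SF). Voigt~\cite{VoigtPrefix, VoigtThesis, Voigt} added
eight further fragments. Table~\ref{table:overview} lists all nine; their
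definitions are recalled in Sections~\ref{section:prefix}
to~\ref{section:fluted}.

\begin{table}[ht]
\caption{The separated fragments and the lower bounds on their succinctness gaps
stated in~\cite{Voigt}. By Theorem~\ref{theorem:gaps}, each gap is unconditionally
non-elementary.}
\label{table:overview}
\medskip
\centerline{
\begin{tabular}{lll}
Extension & Base fragment & Gap in~\cite{Voigt} \\ \hline
SF, SBSR & BSR (Bernays--Sch\"onfinkel--Ramsey) & non-elementary \\
SAF & AF (Ackermann) & super-polynomial, conditional \\
SGKS & GKS (G\"odel--Kalm\'ar--Sch\"utte) & exponential \\
SGF, SLGF & GF, LGF (guarded, loosely guarded) & non-elementary \\
SGNFO & GNFO (guarded negation) & non-elementary \\
SFO$^2$ & FO$^2$ (two variables) & exponential \\
SFL & FL (fluted) & none stated
\end{tabular}}
\end{table}

The main result of~\cite{Voigt} has two halves: translations into the base
fragments, and lower bounds on the length of any translation. We prove them in the
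following form, where $\twoup{0}{m} := m$ and
$\twoup{k+1}{m} := 2^{\twoup{k}{m}}$.

\begin{theorem}[Translations]\label{theorem:translations}~
\begin{enumerate}[label=(\alph*)]
\item There are effective equivalence-preserving translations of SF and SBSR into
BSR, of SAF into AF, of SGF into GF, of SLGF into LGF, of SGNFO into GNFO, of
SFO$^k$ into FO$^k$, and of SFL into FL. For an SBSR sentence with prefix
$\forall\vx_1\exists\vy_1\ldots\forall\vx_n\exists\vy_n$ the blowup is at most
$n$-fold exponential.
\item Every SGKS sentence is effectively equivalent to
$\exists N_1\ldots N_s.\,\psi$, where $\psi$ is a GKS sentence and the $N_i$ are
fresh unary predicates. In general the $N_i$ cannot be avoided.
\item All nine extensions in Table~\ref{table:overview} have the finite model
property and a decidable satisfiability problem.
\end{enumerate}
\end{theorem}

Part~(b) departs from~\cite{Voigt}, whose Theorem~6.6 asserts equivalence without
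auxiliary predicates. That assertion is false
(Proposition~\ref{proposition:counterexample}). It does hold when paired universal
variables are bound in the same quantifier block, and we prove this case as well.

\begin{theorem}[Succinctness gaps]\label{theorem:gaps}
For all $n,m\geq1$ there are satisfiable sentences $\varphi_{n,m}$ of length
$\cO(n+m)$ and $\varphi'_{n,m}$ of length $\cO(n^2+nm)$, each with $n$
$\forall\exists$ alternations. With linear overhead, $\varphi_{n,m}$ can be written
in each of SF, SGF, SGNFO, SFO$^2$, and SFL, and $\varphi'_{n,m}$ can be written in
SAF. Let $\psi$ be equivalent to one of the two sentences.
\begin{enumerate}[label=(\alph*)]
\item If $\psi$ is a relational $\exists^*\forall^*\exists^*$ sentence or belongs
to LGF, GNFO, FO$^2$, or FL, then $\len(\psi)\geq\frac14\cdot\twoup{n-1}{m}$.
\item If $\psi$ belongs to BSR, it has at least $\twoup{n}{m}$ leading existential
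quantifiers.
\item If $\psi$ is in Gaifman normal form, then $\len(\psi)\geq\twoup{n}{m}$.
\end{enumerate}
\end{theorem}

This covers every gap listed in Table~1 of~\cite{Voigt}. The choice $m=4n$ gives
the bound $\sum_{k=1}^n\twoup{k}{n}$ for BSR and the bound $\twoup{n-1}{n}$ for LGF
and GNFO. It gives the latter bound for AF, GKS, FO$^2$, and FL too. The choice
$n=2$ gives sentences of length $\cO(m)$ that need length $2^m/4$ in GKS and in
FO$^2$. The sentences $\varphi_{n,1}$ give the bound for Gaifman normal form over a
fixed vocabulary.

Our translations use the same principle as Voigt's, namely Behmann's method of
moving quantifiers inwards~\cite{Behmann, Wernhard}. Deleting part of a model built
from iterated power sets is Voigt's approach to the BSR
bound~\cite{VoigtHierarchy}. Dawar, Grohe, Kreutzer, and Schweikardt~\cite{DGKS}
used forests of trees that encode numbers for their bound on Gaifman normal forms,
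and our proof of Theorem~\ref{theorem:gaps}(c) follows their idea. Similar trees
and comparison formulas occur in~\cite{GJL, HV}.

\medskip\noindent
The present paper makes the following simplifications.
\begin{enumerate}[label=(\arabic*)]
\item Quantifiers are moved inwards once, for arbitrary formulas
(Section~\ref{section:units}). Each fragment then needs only a short induction.
This replaces the separate transformations of~\cite{Voigt} and their lists of
invariants.
\item A disjunction of Ackermann sentences is merged by a one-line identity
(Lemma~\ref{lemma:closure}). Lemma~5.6 of~\cite{Voigt} uses representatives of
exponentially many atomic types for this.
\item One pigeonhole argument (Lemma~\ref{lemma:swap}) replaces the four individual
lower-bound proofs for GKS, LGF, GNFO, and FO$^2$. It needs no games, no Scott
normal form, and no analysis of argument positions.
\end{enumerate}
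Beyond elementary logic we only use the finite model property and decidability of
the base fragments, and only in order to transfer these two properties.


\section{Preliminaries}

\subsubsection*{Syntax}

Formulas are relational unless stated otherwise, $\approx$ denotes equality, and
$\rightarrow,\leftrightarrow$ are abbreviations. The length $\len(\varphi)$ counts
symbols, each variable and predicate being one symbol. The notation $\varphi(\vx)$
means that all free variables of $\varphi$ are in $\vx$. Except in the
finite-variable and fluted fragments, we assume that distinct quantifiers of an
input formula bind distinct variables, none of which is also free.

An \emph{$\wedge$-$\vee$-combination} is built from given formulas, its
\emph{constituents}, using $\wedge,\vee,\true,\false$. For convenience we admit the
two truth constants in all fragments. After propagation they can survive only as an
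entire sentence or directly behind the guard of a quantifier, and there a trivial
tautology or contradiction may be substituted.

We write $(\exists\vv.\,\gamma)\,\theta$ for $\exists\vv.\,(\gamma\wedge\theta)$
and $(\forall\vv.\,\gamma)\,\theta$ for $\forall\vv.\,(\gamma\rightarrow\theta)$,
where $\vv$ is nonempty. An ordinary quantifier is the case $\gamma=\true$. A
formula is in \emph{negation normal form} if it is built from literals by $\wedge$,
$\vee$, and such quantifiers. Passing to negation normal form changes no atom and
no guard $\gamma$, and the length grows linearly.

\subsubsection*{Semantics}

Domains are nonempty, and $\equiv$ denotes equivalence over all structures. A
\emph{witness} for $\exists\vy.\,\theta(\vx,\vy)$ at a tuple $\va$ in $\cA$ is a
tuple $\vc$ with $\cA\models\theta(\va,\vc)$. A fragment has the \emph{finite model
property} if each of its satisfiable sentences has a finite model.

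\subsubsection*{Additional Notation}

We put $[m]:=\{1,\ldots,m\}$ and write $\cP^k$ for the $k$-fold power set, so that
$|\cP^k([m])|=\twoup{k}{m}$. A quantity is \emph{$n$-fold exponential} in $\ell$ if
it is at most $\twoup{n}{p(\ell)}$ for a fixed polynomial $p$. Induction on $k$
gives $a\cdot\twoup{k}{b}\leq\twoup{k}{ab}$ for positive integers $a,b$.


\section{Moving Quantifiers Inwards}\label{section:units}

We start with the monotone form of Boole's expansion.

\begin{lemma}[Expansion]\label{lemma:expansion}
Let $\theta$ be an $\wedge$-$\vee$-combination, and let $\Delta$ be the set of its
constituents that have a free variable in $\vv$. For $S\subseteq\Delta$ let
$\theta_S$ arise from $\theta$ by replacing the members of $S$ with $\true$ and
those of $\Delta\setminus S$ with $\false$. Then
\[
(\exists\vv.\,\gamma)\,\theta \equiv
  \bigvee_{S\subseteq\Delta}\Bigl(\theta_S\wedge
     (\exists\vv.\,\gamma)\bigwedge S\Bigr),
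\qquad
(\forall\vv.\,\gamma)\,\theta \equiv
  \bigwedge_{S\subseteq\Delta}\Bigl(\theta_{\Delta\setminus S}\vee
     (\forall\vv.\,\gamma)\bigvee S\Bigr).
\]
\end{lemma}
\begin{proof}
No $\theta_S$ depends on $\vv$. If a value of $\vv$ satisfies
$\gamma\wedge\theta$, let $S$ consist of the members of $\Delta$ that it satisfies.
Then the disjunct for $S$ holds. Conversely, if $\theta_S$ holds and a value of
$\vv$ satisfies $\gamma\wedge\bigwedge S$, then this value satisfies $\theta$ by
monotonicity. The second equivalence is dual.
\end{proof}

We write $[S]$ for $\bigwedge S$ behind an existential quantifier and for
$\bigvee S$ behind a universal one.

\begin{definition}[Units]
The \emph{units} of a formula in negation normal form are defined recursively. A
literal is its own only unit. The units of $\psi_1\wedge\psi_2$ and of
$\psi_1\vee\psi_2$ are those of $\psi_1$ and those of $\psi_2$. The units of
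$(\cQ\vv.\,\gamma)\,\psi$ are the units of $\psi$ without a free variable in $\vv$,
together with the \emph{new units}
\[
(\cQ\vv.\,\gamma)[S], \quad
\text{where $S$ is a set of units of $\psi$, each having a free variable in $\vv$.}
\]
\end{definition}

\begin{lemma}\label{lemma:units}
Every formula $\varphi$ in negation normal form is effectively equivalent to an
$\wedge$-$\vee$-combination $\varphi^*$ of its units. The free variables of these
units are free in $\varphi$.
\end{lemma}
\begin{proof}
Induction on $\varphi$, with Lemma~\ref{lemma:expansion} at each quantifier.
\end{proof}

No variable is renamed in this process, so it also applies to formulas that reuse
variables. When we prove a property of units by induction, only literals and new
units require an argument.


\section{The Separated Prefix Fragments}\label{section:prefix}

BSR is the prefix class $\exists^*\forall^*$ with equality. AF and GKS are the
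classes $\exists^*\forall\exists^*$ and $\exists^*\forall\forall\exists^*$ without
equality. All three are decidable and have the finite model property~\cite{BGG}.
Their separated extensions can be defined together.

\begin{definition}[SBSR, SAF, SGKS]\label{definition:prefix}
Consider a partition of the variables of a prenex sentence into \emph{classes}
$Y,K_1,\ldots,K_p$, where $Y$ is a possibly empty set of existential variables. Let
$K_j^+$ consist of $K_j$ and those variables of $Y$ that are quantified to the left
of all of $K_j$. The partition is a \emph{separation} if, for every $j$, each atom
with a variable from $K_j$ has all its variables in $K_j^+$.

The sentence belongs to SBSR if it has a separation in which all $K_j$ consist of
universal variables. It belongs to SAF if it has a separation in which the
quantifiers of each $K_j$, read from left to right, form a word in
$\forall\exists^*$. For SGKS the words in $\forall\forall\exists^*$ are allowed as
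well. Equality is admitted in SBSR only.
\end{definition}

These are the fragments of Definitions~4.1, 5.1, and 6.1 in~\cite{Voigt}, where the
classes $K_j$ appear as $X_j$, $\{x_j\}\cup U_j$, and $\{x_j,x'_j\}\cup U_j$,
respectively. (To recover the $X_j$, merge classes that begin in the same block.)
SF consists of the prenex sentences
$\exists\vz\,\forall\vx_1\exists\vy_1\ldots\forall\vx_n\exists\vy_n.\,\psi$ in which
$\bigcup_i\vx_i$ and $\bigcup_i\vy_i$ are separated. It lies in SBSR, with
$K_1:=\bigcup_i\vx_i$.

Fix a sentence $\varphi$ with a separation and with its matrix in negation normal
form. Split every maximal block of like quantifiers according to the classes, and
treat each part as one quantifier $\cQ\vv$. Nested quantifiers of $\varphi^*$ then
appear in the same order as in this prefix.

\begin{lemma}\label{lemma:classes}
If a unit of a subformula of $\varphi$ has a free variable in $K_j$, then all its
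variables lie in $K_j^+$ and all its bound variables lie in $K_j$. Hence, in
$\varphi^*$, the scope of a quantifier from $K_j$ contains only quantifiers from
$K_j$.
\end{lemma}
\begin{proof}
For literals this is Definition~\ref{definition:prefix}. Let $w\in K_j$ be free in
a new unit $\cQ\vv.\,[S]$. Some member of $S$ has both $w$ and some $v\in\vv$ free,
so $v\in K_j^+$ by induction. As $v$ is quantified to the right of $w$, we get
$v\in K_j$ and thus $\vv\subseteq K_j$. So every member of $S$ has a free variable
in $K_j$, and the induction hypothesis applies to all of them.
\end{proof}

The proof only looks at the set of variables of each atom. It therefore remains
valid in the presence of equality, constants, and function symbols.

\subsection{Translation of SF and SBSR into BSR}

\begin{theorem}\label{theorem:SBSR}
Every SBSR sentence
$\varphi=\forall\vx_1\exists\vy_1\ldots\forall\vx_n\exists\vy_n.\,\psi$ is
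effectively equivalent to a BSR sentence whose length is $n$-fold exponential in
$\ell:=\len(\varphi)$. Constants may be allowed.
\end{theorem}
\begin{proof}
By Lemma~\ref{lemma:classes}, no existential quantifier of $\varphi^*$ lies in the
scope of a universal one. Rename the bound variables apart and move all quantifiers
to the front, the existential ones first.

For the length, call $\forall\vx_i\exists\vy_i$ \emph{round $i$}. When a quantifier
of round $i$ is expanded, the members of $\Delta$ contain only quantifiers of later
rounds. This is clear for $\exists\vy_i$, and it follows from
Lemma~\ref{lemma:classes} for $\forall(\vx_i\cap K_j)$. Let $M_i$ count the
literals and the new units of rounds $i,\ldots,n$. Then $M_{n+1}\leq\ell$ and
$M_i\leq M_{i+1}+\ell\,2^{M_{i+1}}$, whence $M_i+\ell+1\leq2^{M_{i+1}+\ell+1}$. So
we always have $|\Delta|\leq M_2\leq\twoup{n-1}{2\ell+1}$. Each of the at most
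$\ell$ expansions multiplies the length by $\cO(2^{|\Delta|})$. The final length is
therefore at most $\twoup{n}{\cO(\ell^2)}$.
\end{proof}

The leading block $\exists\vz$ of an SF sentence does not count as a round, because
its variables can be treated as constants.

\subsection{Translation of SAF into AF}

\begin{lemma}\label{lemma:closure}
Fix $r\geq1$. Up to effective equivalence, the prenex formulas with a prefix in
$\exists^*\forall^r\exists^*$ are closed under $\exists$, $\wedge$, and $\vee$.
Free variables are allowed, and only renamed copies of the given atoms are used.
\end{lemma}
\begin{proof}
Closure under $\exists$ is trivial. After renaming, padding, and moving the leading
existential blocks to the front, it suffices to combine
$\forall\vx\exists\vu.\,\alpha$ and $\forall\vx\exists\vu.\,\beta$, where
$|\vx|=r$. For the conjunction, share $\forall\vx$ and rename one copy of $\vu$.
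For the disjunction, let $\alpha'$ be $\alpha$ with fresh variables $\vx',\vu'$ in
place of $\vx,\vu$. Then
\[
(\forall\vx\exists\vu.\,\alpha)\vee(\forall\vx\exists\vu.\,\beta)
\;\equiv\;
\exists\vx'\vu'\,\forall\vx\,\exists\vu.\,
   (\alpha'\wedge\alpha)\vee(\neg\alpha'\wedge\beta).
\]
Indeed, for fixed $\vx',\vu'$ the right-hand side expresses the first disjunct if
$\alpha'$ is true, and the second if $\alpha'$ is false. If the first disjunct
holds, $\alpha'$ can be made true. If it fails, $\alpha'$ can be made false.
\end{proof}

Call an SGKS sentence \emph{aligned} if it has a separation as in
Definition~\ref{definition:prefix} in which the universal variables of each class
stand in one quantifier block.

\begin{theorem}\label{theorem:SAF}
Every SAF sentence is effectively equivalent to an AF sentence, and every aligned
SGKS sentence to a GKS sentence.
\end{theorem}
\begin{proof}
Put $r=1$ or $r=2$, respectively. Each $K_j$ contributes just one universal
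quantifier $\forall\vx$, with $|\vx|\leq r$. By Lemma~\ref{lemma:classes}, its
scope in $\varphi^*$ contains only existential quantifiers. So $\varphi^*$ is built
by $\wedge,\vee,\exists$ from formulas that can be given a prefix in
$\forall^r\exists^*$. Apply Lemma~\ref{lemma:closure}.
\end{proof}

This translation also works with equality, constants, and function symbols, and it
introduces none of them. Hence SAF inherits the following facts about
$\exists^*\forall\exists^*$ sentences~\cite{BGG}. With equality, or with arbitrary
function symbols but no equality, the class is decidable and has the finite model
property. With equality and one unary function symbol it is still decidable.

\subsection{Translation of SGKS into GKS: A Counterexample and a Repair}

If two paired variables stand in different blocks, a unit may have the shape
$\forall x.\,(\forall x'.\,\eta_1)\vee(\forall x'.\,\eta_2)$. The step from
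Lemma~6.4 of~\cite{Voigt} to the ``SGKS special form'' overlooks such formulas.

\begin{proposition}\label{proposition:counterexample}
The sentence
\[
\varphi:=\forall x\,\exists y\,\forall x'.\,
 \bigl(P(y)\wedge\neg E_1(x,x')\bigr)\vee\bigl(\neg P(y)\wedge\neg E_2(x,x')\bigr)
\]
belongs to SGKS. It is not equivalent to any relational
$\exists^*\forall\forall\exists^*$ sentence, even with equality.
\end{proposition}
\begin{proof}
The classes $Y=\{y\}$ and $K_1=\{x,x'\}$ form a separation. Whenever $P$ and its
complement are nonempty, $\varphi$ says that no element has both an outgoing
$E_1$-edge and an outgoing $E_2$-edge.

Let $\cA$ be the disjoint union of one point in $P$ and countably infinitely many
copies of each of the following: an isolated point, a single $E_1$-edge, and a
single $E_2$-edge. Then $\cA\models\varphi$. Suppose that
$\varphi\equiv\exists\vz\,\forall xx'\,\exists\vu.\,\theta$ with $\theta$
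quantifier-free, and let $\vc$ be a witness for $\vz$ in $\cA$.

Obtain $\cB$ by adding three new points $\mathsf a,\mathsf b_1,\mathsf b_2$ with
the edges $E_1(\mathsf a,\mathsf b_1)$ and $E_2(\mathsf a,\mathsf b_2)$. Then
$\cB\not\models\varphi$. Deleting any one of the new points leaves $\cA$ plus one
edge or two isolated points. Since $\vc$ is finite, this substructure is isomorphic
to $\cA$ by a map fixing $\vc$. Every pair of elements of $\cB$ misses one of the
three new points. So it lies in such a substructure and has a witness for $\vu$
there. Thus $\cB\models\forall xx'\,\exists\vu.\,\theta(\vc,x,x',\vu)$, a
contradiction.
\end{proof}

The repair is to name subformulas by fresh predicates, as in Scott's
reduction~\cite{Scott}.

\begin{theorem}\label{theorem:SGKS}
Every SGKS sentence $\varphi$ is effectively equivalent to
$\exists\bar N.\,\psi$ for a GKS sentence $\psi$ and fresh unary predicates
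$\bar N$.
\end{theorem}
\begin{proof}
Consider an outermost universal subformula of $\varphi^*$. By
Lemma~\ref{lemma:classes}, either its scope contains only existential quantifiers,
or it has the form $\forall x.\,\eta_0\vee\bigvee_{i=1}^s\forall x'.\,\eta_i$ where
$\eta_0,\ldots,\eta_s$ contain only existential quantifiers. The latter formula is
equivalent to
\[
\exists N_1\ldots N_s\,\forall xx'.\,
  \Bigl(\eta_0\vee\bigvee_{i=1}^s N_i(x)\Bigr)\wedge
  \bigwedge_{i=1}^s\bigl(\neg N_i(x)\vee\eta_i\bigr).
\]
Use fresh predicates for each occurrence. Their quantifiers lie below
$\wedge,\vee,\exists$ only, so they can be moved to the front. What remains is
handled by Lemma~\ref{lemma:closure} with $r=2$.
\end{proof}


\section{Separateness and Guarded Quantifiers}

A \emph{loose guard} $\gamma(\vu,\vv)$ is a conjunction of atoms such that every
$u\in\vu$ shares one of these atoms with every $v\in\vu\cup\vv$. LGF formulas are
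built from atoms, including equations, by Boolean connectives and quantification
$(\cQ\vu.\,\gamma(\vu,\vv))\,\psi(\vu,\vv)$. In GF every guard is a single atom.
Both fragments are decidable and have the finite model
property~\cite{Graedel, Hodkinson}.

\begin{definition}[SGF, SLGF]
SGF and SLGF are defined like GF and LGF, except that
$(\cQ\vu.\,\gamma(\vu,\vv))\,\psi(\vu,\vv,\vz)$ is allowed whenever no atom and no
guard of $\psi$ contains variables from both $\vu$ and $\vz$.
\end{definition}

\begin{theorem}\label{theorem:SLGF}
If $\varphi$ is an SLGF formula in negation normal form, then $\varphi^*$ is an LGF
formula. The same holds for SGF and GF.
\end{theorem}
\begin{proof}
We show that each unit of $\varphi$ is an LGF formula whose free variables occur
together in one atom or guard of $\varphi$. This is clear for literals. Let
$(\cQ\vu.\,\gamma)[S]$ be a new unit of
$(\cQ\vu.\,\gamma(\vu,\vv))\,\psi(\vu,\vv,\vz)$, and let $\chi\in S$. By induction,
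the free variables of $\chi$ lie in one atom or guard of $\psi$. That atom or guard
meets $\vu$, so it misses $\vz$. Hence the free variables of $\chi$ lie in
$\vu\cup\vv$ and occur in $\gamma$, as required. Guards are never altered, so
atomic guards stay atomic.
\end{proof}


\section{Separateness and Guarded Negations}

GNFO formulas are built from atoms, including equations, by $\wedge$, $\vee$,
$\exists$, and \emph{guarded negation} $A\wedge\neg\psi$, where the atom $A$
contains all free variables of $\psi$. B\'ar\'any, ten Cate, and
Segoufin~\cite{BCS} proved decidability and the finite model property.

\begin{definition}[SGNFO]
SGNFO is defined like GNFO, except that negation may take the form
$A_1\wedge\ldots\wedge A_p\wedge\neg\psi(\vu_1,\ldots,\vu_p)$. Here the atom $A_i$
contains all of $\vu_i$, and the bound variables of $\psi$ can be divided into sets
$Z_1,\ldots,Z_p$ such that the sets $Z_i\cup\vu_i$ are pairwise disjoint and
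separated in $\psi$.
\end{definition}

\begin{theorem}\label{theorem:SGNFO}
Every SGNFO formula $\varphi$ is effectively equivalent to a GNFO formula.
\end{theorem}
\begin{proof}
Let \emph{linked in $\varphi$} be the equivalence relation on variables generated
by sharing an atom of $\varphi$. We show by induction that $\varphi$ is equivalent
to an $\wedge$-$\vee$-combination of GNFO formulas, in each of which the free
variables are free in $\varphi$ and pairwise linked in $\varphi$.

Atoms, $\wedge$, and $\vee$ are trivial. For $\exists y.\,\psi$ apply
Lemma~\ref{lemma:expansion}: all free variables of $\exists y.\,\bigwedge S$ are
linked to $y$. For $A_1\wedge\ldots\wedge A_p\wedge\neg\psi$, De Morgan's laws turn
$\neg\psi$ into an $\wedge$-$\vee$-combination of formulas $\neg\chi$, where $\chi$
ranges over the constituents obtained for $\psi$. The free variables of $\chi$ are
linked in $\psi$, so they lie in a single $\vu_i$. In the presence of the conjunct
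$A_i$ we may replace $\neg\chi$ with $A_i\wedge\neg\chi$. This is a GNFO formula
whose free variables are linked through $A_i$.
\end{proof}


\section{Separateness and Finitely Many Variables}

FO$^k$ is first-order logic with equality over $k$ reusable variables. FO$^2$ is
decidable and has the finite model property~\cite{Mortimer}.

\begin{definition}[SFO$^k$]
A formula belongs to SFO$^k$ if its variables come from pairwise disjoint and
separated sets $V_1,\ldots,V_p$ of $k$ variables each.
\end{definition}

\begin{theorem}\label{theorem:SFOk}
Every SFO$^k$ sentence $\varphi$ is effectively equivalent to an FO$^k$ sentence.
\end{theorem}
\begin{proof}
Take $\varphi$ in negation normal form, with one variable per quantifier. By
induction every unit uses variables from a single $V_i$, because in a new unit
$\cQ v.\,[S]$ all members of $S$ contain $v$. The units of $\varphi$ are sentences,
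so in each of them we may rename $V_i$ into $V_1$.
\end{proof}


\section{Separateness and Fluted Sentences}\label{section:fluted}

For a sequence $\cV=x_1,x_2,\ldots$ of variables, the sets $\FL{k}(\cV)$ are
defined by simultaneous induction. The set $\FL{k}(\cV)$ contains the
non-equational atoms $P(x_h,x_{h+1},\ldots,x_k)$, is closed under Boolean
connectives, and contains $\cQ x_{k+1}.\,\psi$ for all $\psi\in\FL{k+1}(\cV)$. The
fluted fragment FL is $\FL{0}(\cV)$. It is decidable and has the finite model
property~\cite{PST}.

\begin{definition}[SFL]
Fix disjoint sequences $\cV_i=x^i_1,x^i_2,\ldots$ of reusable variables. An
equality-free sentence belongs to SFL if each occurrence of an atom has the form
$P(x^i_h,x^i_{h+1},\ldots,x^i_k)$ and the quantifiers binding these variables are
nested in this order.
\end{definition}

\begin{theorem}\label{theorem:SFL}
Every SFL sentence $\varphi$ is effectively equivalent to an FL sentence.
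\end{theorem}
\begin{proof}
Take $\varphi$ in negation normal form, with one variable per quantifier. We claim
that every unit of a subformula occurrence $\psi$ lies in some $\FL{k}(\cV_i)$, and
that its free variables form a possibly empty list $x^i_h,\ldots,x^i_k$ whose
binders above $\psi$ are nested in this order. For literals this is the definition.

Consider a new unit $\cQ x^i_k.\,[S]$. Each member of $S$ has $x^i_k$ free. The
binder of $x^i_k$ is the innermost one, so $x^i_k$ ends the list of that member.
Thus $S\subseteq\FL{k}(\cV_i)$, and the new unit lies in $\FL{k-1}(\cV_i)$. Its
list is the longest list from $S$ without the last entry, or empty if
$S=\emptyset$. This proves the claim.

The units of $\varphi$ are sentences. Vacuous quantifiers move each of them into
$\FL{0}(\cV_i)$, and we then rename $\cV_i$ into $\cV_1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{theorem:translations}]
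Part~(a) consists of Theorems~\ref{theorem:SBSR}, \ref{theorem:SAF},
\ref{theorem:SLGF}, \ref{theorem:SGNFO}, \ref{theorem:SFOk},
and~\ref{theorem:SFL}. Part~(b) is Theorem~\ref{theorem:SGKS} together with
Proposition~\ref{proposition:counterexample}. In all cases a sentence and its
translation have models over the same domains, so~(c) is inherited from the base
fragments.
\end{proof}

Each extension contains its base fragment by definition. Each also contains the
monadic sentences without equality, up to prenexing, renaming, and adding trivial
guards $v\approx v$, because no two variables meet in a monadic atom.


\section{Succinctness: Lower Bounds for All Fragments}

\subsection{A Forest and Two Sentences}

Fix $n,m\geq1$. The \emph{nodes} of the structure $\cA$ are all sequences
\[
(d,S_n,S_{n-1},\ldots,S_k)
\quad\text{with $d\in\{\text{left},\text{right}\}$, $k\in[n]$, and
$S_j\in\cP^j([m])$.}
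\]
Such a node has \emph{level} $k$ and \emph{value} $S_k$. The relation $E$ leads
from each node to its \emph{children}, the extensions by one entry. So a node of
level $k+1$ has exactly one child for each value in $\cP^k([m])$. There are the
following unary predicates.
\begin{itemize}[nosep]
\item $B$ holds of a child whose value is an element of its parent's value.
\item $P_i$, for $i\in[m]$, holds of a node of level $1$ whose value contains $i$.
\item $L_k$ holds of the left nodes of level $k$, and $R$ of the right nodes of
level $n$.
\end{itemize}
All other predicates are empty. Thus $\cA$ is the disjoint union of
$\twoup{n}{m}$ left trees and equally many right trees. For a tree $T$ let $\cA-T$
be the substructure obtained by deleting $T$.

We compare values in two ways:
\begin{align*}
\sigma_1(x,y) &:= \bigwedge_{i\in[m]}\bigl(P_i(x)\leftrightarrow P_i(y)\bigr),\\
\sigma_{k+1}(x,y) &:= \bigl(\forall x'.\,E(x,x')\bigr)\bigl(\exists y'.\,E(y,y')\bigr)
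   \Bigl(\bigl(B(x')\leftrightarrow B(y')\bigr)\wedge\sigma_k(x',y')\Bigr),\\[1ex]
\tau_1(v_1,\ldots,v_r) &:= \bigwedge_{j\in[r]}\bigwedge_{i\in[m]}
   \bigl(P_i(v_j)\leftrightarrow P_i(v_1)\bigr),\\
\tau_{k+1}(v_1,\ldots,v_r) &:= \bigl(\forall w.\,L_k(w)\bigr)\,
   \exists v'_1\ldots v'_r.\;\tau_k(v'_1,\ldots,v'_r,w)\\
 &\hspace{8em}\wedge\bigwedge_{j\in[r]}
   \Bigl(E(v_j,v'_j)\wedge\bigl(B(v'_j)\leftrightarrow B(v'_1)\bigr)\Bigr).
\end{align*}
Bound variables are chosen fresh at each step. The two sentences are
\[
\varphi_{n,m}:=\bigl(\forall x.\,L_n(x)\bigr)\bigl(\exists y.\,R(y)\bigr)\,\sigma_n(x,y),
\qquad
\varphi'_{n,m}:=\bigl(\forall x.\,L_n(x)\bigr)\bigl(\exists y.\,R(y)\bigr)\,\tau_n(x,y).
\]
Both have $n$ alternations. Since $r\leq n+1$ throughout, their lengths are
$\cO(n+m)$ and $\cO(n^2+nm)$. The sentence $\varphi_{n,1}$ uses only the five
predicates $L_n,R,E,B,P_1$.

In both sentences the variables fall into \emph{chains} $v,v',v'',\ldots$, and
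every atom is unary or joins two consecutive variables of one chain. The sentence
$\varphi_{n,m}$ has one universal and one existential chain. It is in SGF as
written, and its prenex form is in SF. Naming the chains $\cV_1,\cV_2$ puts it into
SFL, and alternating between two names along each chain puts it into SFO$^2$. For
SGNFO, rewrite $(\forall v.\,\gamma)\,\chi$ as
$\neg\exists v.\,(\gamma\wedge\neg\chi)$. Every negated formula then has at most
one free variable from each chain, and we guard it by the equations $v\approx v$
for these variables. The outermost negation is guarded by $z\approx z$ under a
fresh $\exists z$.

In $\varphi'_{n,m}$ the chain of $y$ is existential, and we take it as $Y$. Every
other chain has a prefix in $\forall\exists^*$, and we take it as a class $K_j$. So
the prenex form of $\varphi'_{n,m}$ is in SAF.

\begin{lemma}\label{lemma:forest}
Both sentences hold in $\cA$, and both fail in $\cA-T$ for every right tree $T$.
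\end{lemma}
\begin{proof}
In each of these structures, nodes of level $k$ satisfy $\sigma_k$ or $\tau_k$
exactly if their values coincide. This is clear for $k=1$. Nodes of level $k+1$
have the same value exactly if, for each $S\in\cP^k([m])$, their children of value
$S$ agree on $B$. By induction, this is what $\sigma_{k+1}$ and $\tau_{k+1}$ say,
with $S$ being the value of $x'$ and of $w$, respectively. Hence both sentences say
that for every left root there is a right root of the same value.
\end{proof}

\subsection{Counting the Trees That a Sentence Needs}

A formula $\exists\vy.\,\theta(\vx,\vy)$ \emph{needs} a tree $T$ if there is a
tuple $\va$ disjoint from $T$ at which the formula has witnesses in $\cA$, and all
of these witnesses meet $T$. If $\vx$ is empty, one fixed witness meets all needed
trees, so at most $|\vy|$ trees are needed. The next lemma is the argument of the
Tarski--Vaught test.

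\begin{lemma}\label{lemma:deletion}
Let $\psi$ be a sentence built from literals by $\wedge$, $\vee$, and ordinary
quantifier blocks. If $\cA\models\psi$ and $\cA-T\not\models\psi$, then the
subformula $\exists\vy.\,\theta$ starting at one of these blocks needs $T$.
\end{lemma}
\begin{proof}
Suppose not. By induction, every subformula that holds in $\cA$ at a tuple disjoint
from $T$ also holds at that tuple in $\cA-T$. Literals, $\wedge$, $\vee$, and
$\forall$ are immediate. At an existential block we can choose a witness disjoint
from $T$.
\end{proof}

Call a formula \emph{confined} if every assignment that satisfies it in $\cA$ maps
all its free variables into one tree. Atoms are confined, and so are all formulas
with at most one free variable.

\begin{lemma}\label{lemma:swap}
Let $\theta(\vx,\vy)$ be equivalent to a Boolean combination of at most $\ell$
confined formulas $\chi_i(\vx,\vy)$, and let $|\vx|+|\vy|\leq\ell$. Then
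$\exists\vy.\,\theta$ needs at most $\ell\,4^\ell$ trees.
\end{lemma}
\begin{proof}
For each needed tree $T$ fix an assignment $\beta_T$ to $\vx,\vy$ that satisfies
$\theta$, such that $\beta_T(\vx)$ is disjoint from $T$ and all witnesses at
$\beta_T(\vx)$ meet $T$. The \emph{profile} of $T$ consists of the set
$V\subseteq\vy$ of variables that $\beta_T$ maps into $T$, and of the truth values
of the $\chi_i$ under $\beta_T$. There are at most $4^\ell$ profiles.

Suppose that $\ell+1$ trees share a profile, and let $T$ be one of them. As
$\beta_T$ meets at most $\ell$ trees, it misses one of them, say $T'$. Then
$T'\neq T$. Let $\beta$ agree with $\beta_{T'}$ on $V$ and with $\beta_T$
elsewhere. Every $\chi_i$ has the same truth value under $\beta$ as under
$\beta_T$:
\begin{itemize}[nosep]
\item If none of its free variables is in $V$, nothing has changed.
\item If all of them are in $V$, this follows from the common profile.
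\item Otherwise $\chi_i$ is false under both assignments, because it is confined:
exactly the variables in $V$ are mapped into $T$ by $\beta_T$, and into $T'$ by
$\beta$.
\end{itemize}
So $\beta(\vy)$ is a witness at $\beta_T(\vx)$ that misses $T$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{theorem:gaps}]
By Lemma~\ref{lemma:forest}, $\psi$ holds in $\cA$ and fails in $\cA-T$ for each of
the $\twoup{n}{m}$ right trees $T$. Put $\ell:=\len(\psi)$.

(a) We first group the quantifiers of $\psi$ into blocks so that each subformula
$\cQ\vy.\,\theta$ starting at a block either is a sentence or has a scope $\theta$
that is a Boolean combination of confined subformulas.
\begin{description}
\item[$\exists^*\forall^*\exists^*$.] The first block starts a sentence, and the
last has a quantifier-free scope. The universal block is exempt from the
requirement: it occurs positively and plays no role below.
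\item[FO$^2$.] Take single quantifiers as blocks. Every subformula that starts with
a quantifier has at most one free variable.
\item[FL.] Atoms of arity above two are false in $\cA$ and in its substructures, so
replace them with $\false$. A subformula $\cQ x_{k+1}.\,\chi$ then has at most
$x_k$ free, and we argue as for FO$^2$.
\item[LGF.] Take the guarded tuples as blocks, and read $(\forall\vu.\,\gamma)\,\chi$
as $\neg(\exists\vu.\,\gamma)\,\neg\chi$. Every formula
$(\exists\vu.\,\gamma)\,\chi$ is confined, since each of its free variables shares
an atom of $\gamma$ with the first variable of $\vu$.
\item[GNFO.] Every guarded negation $A\wedge\neg\chi$ is confined, because $A$ is.
Move existential quantifiers outwards across $\wedge$ and $\vee$ until they stand
at the front or directly behind a negation sign. The scope of each maximal block is
then an $\wedge$-$\vee$-combination of atoms and guarded negations.
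\end{description}
In each case there are at most $\ell$ blocks, at most $\ell$ variables, and at most
$\ell$ confined constituents per scope. Now push all negations down to the atoms.
Up to equivalence, this keeps or negates each scope. By Lemma~\ref{lemma:swap} and
the observation on sentences, each existential block of the result needs at most
$\ell\,4^\ell$ trees. By Lemma~\ref{lemma:deletion}, every right tree is needed.
Hence
\[
\twoup{n}{m}\;\leq\;\ell^2\,4^\ell\;\leq\;2^{4\ell},
\]
and (a) follows by taking logarithms.

(b) If $\psi=\exists\vz\,\forall\vx.\,\theta$, the only existential block needs at
most $|\vz|$ trees. So $|\vz|\geq\twoup{n}{m}$.

(c) A sentence in Gaifman normal form is a Boolean combination of \emph{basic local
sentences}
\[
\exists x_1\ldots x_s.\,\bigwedge_{i<j}\mathrm{dist}(x_i,x_j)>2r\;\wedge\;
\bigwedge_i\chi(x_i),
\]
where distances refer to the Gaifman graph and the quantifiers of $\chi(x)$ range
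over the $r$-neighborhood of $x$. Deleting a tree changes neither the distances
between the remaining nodes nor their neighborhoods. Fix one witness for each basic
local sentence of $\psi$ that holds in $\cA$. If $T$ meets none of these witnesses,
then all basic local sentences of $\psi$ have the same truth value in $\cA$ and in
$\cA-T$. So the witnesses meet every right tree. They have at most $\ell$ entries
altogether, which gives $\ell\geq\twoup{n}{m}$.
\end{proof}


\section{Conclusion}

Two elementary facts account for the results. First, a quantifier only has to keep
those constituents in its scope that mention its variables, and separateness
controls which constituents these are. Second, a sentence of length $\ell$ from any
of the base fragments needs only $2^{\cO(\ell)}$ trees of our forest, while a short
separated sentence can be falsified by deleting any one of a tower of them.

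Two questions are left open here. We have not determined which SGKS sentences have
a GKS equivalent over their own vocabulary. Moreover, Lemma~\ref{lemma:swap} gives
no bound for SFO$^k$ against FO$^k$ when $k\geq3$, because a quantified subformula
may then have two free variables and need not be confined.


\end{document}
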